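\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FT}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the Donsker theorem for discretely observed compound Poisson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Coca proved a joint functional central limit theorem for spectral estimators of the jump distribution, L\'evy distribution, atoms, intensity and drift of a compound Poisson process sampled at a fixed frequency. A short proof is given for the same estimators and under weaker hypotheses. The mass estimators are identified as values of one signed measure, obtained by rounding to a lattice. A single pointwise inequality then controls both the bias and the effect of smoothing on the empirical process. The only external tools are Hoeffding's inequality and Donsker's theorem for functions of bounded variation.
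\end{abstract}

\section{Introduction}

A compound Poisson process with drift has the form
\[
X_t=\gamma t+\sum_{j=1}^{\Pi_t}Y_j,\qquad t\ge0,
\]
where $\gamma\in\R$, $\Pi$ is a Poisson process of intensity $\lambda>0$, and the jumps $Y_j$ are i.i.d.\ with distribution function $F$ and independent of $\Pi$. Suppose that $\gamma$, $\lambda$ and $F$ are unknown and that $X$ is recorded only at the times $\Delta,2\Delta,\dots,n\Delta$, with $\Delta>0$ fixed. An increment may then contain any number of jumps, and recovering $F$ is a nonlinear inverse problem.

Coca \cite{C18} constructed estimators $\widehat F_n$ of $F$ and $\widehat N_n$ of $N:=\lambda F$ for which
\[
\sqrt n\,(\widehat F_n-F)\to^{\mathcal L}\G^F\quad\text{and}\quad
\sqrt n\,(\widehat N_n-N)\to^{\mathcal L}\mathbb B^N\qquad\text{in }\ell^\infty(\R),
\]
with Gaussian limits whose covariances match the information bounds of Trabs \cite{T15}. The main theorem of \cite{C18} states that this convergence holds jointly with that of estimators of the intensity, the drift, the atoms of the jump law and their total mass. We give a short proof of the whole of that theorem. The proof also widens the hypotheses. For the two limits above, the exponents of the logarithmic modulus of continuity and of the logarithmic moment need only exceed $1$, in place of $4$ and $2$.

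The original proof, the only one we know of (see also the thesis \cite{Cthesis}), has several layers. It bounds a weighted supremum of the empirical characteristic process by bracketing and applies the Lindeberg--Feller theorem to linear combinations of the estimators. It computes the bias of each estimator separately. It then verifies the hypotheses of a central limit theorem for function classes that change with $n$, and obtains joint convergence by a compactness argument.

We show instead that the entire vector of errors is uniformly close to the ordinary empirical process over one fixed class. Two observations make this quick. First, the test functions that define the mass estimators are indicators composed with a map that rounds to the lattice of possible atoms. After smoothing, such a function is close to the unrounded indicator everywhere, except in the far tails and on a few short intervals \emph{from which the lattice points are removed} (Lemma \ref{lem:smooth}). Integrating this one bound against the L\'evy measure controls the bias. Integrating it against a second compound Poisson measure shows that the smoothing can be dropped from the stochastic term. Second, the nonlinear remainder is an integral of the squared error of the empirical characteristic function. It can therefore be bounded in mean, frequency by frequency, and no uniform rate is needed.

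The problem goes back to Buchmann and Gr\"ubel \cite{BG03}, who treated positive jumps and proved a limit theorem in an exponentially weighted norm. The spectral method is due to Belomestny and Rei{\ss} \cite{BR06} and was developed for general L\'evy processes by Neumann and Rei{\ss} \cite{NR09}. Nickl and Rei{\ss} \cite{NR12} obtained a Donsker theorem away from the origin. Later work on compound Poisson processes includes adaptive density estimation \cite{C18b,DK18} and the Bernstein--von Mises theorems of Nickl and S\"ohl \cite{NS19}, which concern other procedures and assume a jump density.

Several of our ingredients are borrowed. The estimators, the limit and the linearisation of the logarithm are those of \cite{C18}. In Section 3.2 of \cite{NR12} it is pointed out, without a detailed derivation, that in the compound Poisson case deconvolution preserves bounded variation, so that the linear term is indexed by a Donsker class. The entropy of that class is also used in \cite{C18}. Removing a kernel by asymptotic equicontinuity is the method of Yukich \cite{Y92} and van der Vaart \cite{V94} for smoothed empirical processes; see also \cite{GN08,BZ23}. Lemma \ref{lem:ecf} is a weak form of a theorem of Cs\"org\H{o} and Totik \cite{CT83}, and pointwise moments of the empirical characteristic function are a standard tool for quadratic risk bounds, as in \cite{DK18}. Our contribution is the rounding description, Lemma \ref{lem:smooth}, and the reduction of the theorem to these ingredients.

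Section \ref{sec:main} gives the notation, the assumptions and estimators, and the limit theorems. Section \ref{sec:proofs} contains three lemmas followed by the proof of the theorems.

\section{Main results}\label{sec:main}

\subsection{Definitions and notation}

Let $\nu$ be the L\'evy measure, so that $N(t)=\nu((-\infty,t])$ and $\nu(\R)=\lambda$. The increments $X_{k\Delta}-X_{(k-1)\Delta}$, $1\le k\le n$, are i.i.d. Write $P$ for their law, $P_n$ for their empirical measure, and $\G_n:=\sqrt n\,(P_n-P)$. We put $\mu f:=\int f\,d\mu$ and $\FT\mu(u):=\int e^{iux}\mu(dx)$, and likewise for densities. With $\varphi:=\FT P$ and $\varphi_n:=\FT P_n$,
\begin{equation}\label{eq:LK}
\varphi(u)=\exp\big(\Delta(i\gamma u+\FT\nu(u)-\lambda)\big),\qquad |\varphi(u)|\ge e^{-2\lambda\Delta}.
\end{equation}
Expanding the exponential shows that $\varphi$ and $1/\varphi$ are the Fourier transforms of
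\begin{equation}\label{eq:PQ}
P=e^{-\lambda\Delta}\,\delta_{\gamma\Delta}*\sum_{r\ge0}\frac{\Delta^r}{r!}\nu^{*r}
\qquad\text{and}\qquad
Q:=e^{\lambda\Delta}\,\delta_{-\gamma\Delta}*\sum_{r\ge0}\frac{(-\Delta)^r}{r!}\nu^{*r}.
\end{equation}
Thus $Q$ is a finite signed measure and $P*Q=\delta_0$. For bounded Borel functions $f,g$ define
\[
Tf(x):=\frac1\Delta\int f(x+y)\,Q(dy),\qquad \Sigma(f,g):=P(Tf\cdot Tg).
\]
In the notation of \cite{C18}, $Tf=\Delta^{-1}f*\FT^{-1}[\varphi^{-1}(-\cdot)]$. For every finite signed measure $\mu$,
\begin{equation}\label{eq:adjoint}
\mu(Tf)=\Delta^{-1}(\mu*Q)f,\qquad\text{and in particular}\qquad P(Tf)=\Delta^{-1}f(0).
\end{equation}

The symbol $a\lesssim b$ means $a\le Cb$ for a deterministic constant $C$ that depends only on the fixed quantities in the assumptions below. We write $a\sim b$ if $a\lesssim b\lesssim a$. Convergence in law, $\to^{\mathcal L}$, is understood as in \cite{VW96}, and probabilities are outer probabilities where necessary.

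\subsection{Assumptions and estimators}

Fix $\eps>0$, and let $J_j:=\eps j$ and $\Lambda:=\eps\Z$. The following are assumed throughout.
\begin{enumerate}
\item $\nu=\sum_{j\ne0}q_j\delta_{J_j}+\nu_{ac}$ with $\nu_{ac}$ absolutely continuous, and for some $\alpha>0$ every interval $I$ of length $0<|I|<1$ satisfies $\nu_{ac}(I)\lesssim(\log(1/|I|))^{-\alpha}$. We set $q:=\sum_{j\neq0}q_j$, $p_j:=q_j/\lambda$ and $p:=q/\lambda$.
\item The kernel $K$ is even, $\int K=1$, $\supp\FT K\subseteq[-1,1]$, and $|K(x)|\lesssim(1+|x|)^{-\eta}$ for some $\eta>2$. Being band-limited, $K$ is smooth. The constant $c:=\int_{-1}^1K-2K(1)$ is not zero. We set $K_h:=h^{-1}K(\cdot/h)$.
\item $h_n\sim\exp(-n^{\vartheta_h})$, $\eps_n\sim\exp(-n^{\vartheta_\eps})$ and $H_n\sim\exp(n^{\vartheta_H})$, where $0<\vartheta_\eps<\vartheta_h$ and $0<\vartheta_H\le\vartheta_h$. As in the definition of the estimators in \cite{C18}, we take $\eps_n<\eps/2$ and $\dist(H_n,\Lambda)>\eps_n$.
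\end{enumerate}
In addition, one of the following two conditions will be imposed, for some $\beta>0$.
\begin{enumerate}[label=(\Alph*)]
\item $\int\log^\beta(\max\{|x|,e\})\,\nu(dx)<\infty$, and
\[
\vartheta_h<\tfrac12,\qquad \alpha\vartheta_\eps>\tfrac12,\qquad \beta\vartheta_H\ge\tfrac12 .
\]
\item $\int|x|^\beta\,\nu(dx)<\infty$, and a further sequence $\widetilde H_n\sim n^{\tilde\vartheta}$ is given with
\[
\vartheta_h<\tfrac12-\tilde\vartheta,\qquad \alpha\vartheta_\eps>\tfrac12+\tilde\vartheta,\qquad \beta\tilde\vartheta\ge\tfrac12 .
\]
\end{enumerate}

These conditions cover the two parts of \cite[Theorem 2.5]{C18}. The first part requires the logarithmic moment together with
\[
\alpha>4,\quad\beta>2,\quad 1/\alpha<2\vartheta_\eps\le\vartheta_h<1/4,\quad 1/(2\beta)\le\vartheta_H<\vartheta_h,
\]
which implies (A). The second requires the polynomial moment, $\beta>1$, $\alpha>8\beta/(\beta-1)$ and
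\[
1/(2\beta)\le\tilde\vartheta<1/2,\quad 2/\alpha<2\vartheta_\eps\le\vartheta_h<(1-2\tilde\vartheta)/4,\quad 0<\vartheta_H<\vartheta_h,
\]
which implies (B) because $\alpha\vartheta_\eps>1>\frac12+\tilde\vartheta$. Exponents satisfying (A) exist as soon as $\alpha,\beta>1$. Exponents satisfying (B) exist as soon as $\beta>1$ and $\alpha>(\beta+1)/(\beta-1)$.

We now recall Coca's estimators. If $\varphi_n$ has no zero on $[-1/h_n,1/h_n]$, let $\Log\varphi_n$ be its continuous logarithm on that interval with $\Log\varphi_n(0)=0$, and put
\[
\widehat m_n:=\Delta^{-1}\FT^{-1}\big[\Log(\varphi_n)\,\FT K_{h_n}\big].
\]
This is a bounded, continuous, real function. For $t\in\R$ let $t_n:=J_j-\eps_n$ if $J_j-\eps_n\le t<J_j$ for some $j\in\Z$, let $t_n:=J_j+\eps_n$ if $J_j\le t\le J_j+\eps_n$ for some $j\in\Z$, and let $t_n:=t$ otherwise. Then
\begin{gather*}
\hat\lambda_n:=\int_{\eps_n\le|x|\le H_n}\widehat m_n(x)\,dx,\qquad
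\widehat N_n(t):=\int_{\eps_n\le|x|\le H_n,\ x\le t_n}\widehat m_n(x)\,dx,\\
\hat q_{j,n}:=\int_{|x-J_j|<\eps_n}\widehat m_n(x)\,dx,\qquad
\hat q_n:=\sum_{0<|J_j|\le\widetilde H_n}\hat q_{j,n},\qquad
\hat\gamma_n:=\frac1c\int_{|x|<h_n}x\,\widehat m_n(x)\,dx,
\end{gather*}
and $\widehat F_n:=\widehat N_n/\hat\lambda_n$, $\hat p_{j,n}:=\hat q_{j,n}/\hat\lambda_n$, $\hat p_n:=\hat q_n/\hat\lambda_n$. An estimator is set to zero when its formula is undefined. We shall see that this happens with probability tending to zero.

\subsection{Central limit theorems}

We use the name $\theta$ of a real parameter also as an index, and write $\hat\theta_n$ for its estimator. The parameters $\lambda$, $N(t)$, $q_j$ and $q$ will be called \emph{masses}. Each has the form $\theta=\nu(A_\theta)$, where
\[
A_\lambda:=\R\setminus\{0\},\qquad A_{N(t)}:=(-\infty,t]\setminus\{0\},\qquad A_{q_j}:=\{J_j\},\qquad A_q:=\Lambda\setminus\{0\}.
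\]
The parameters $F(t)$, $p_j$ and $p$ are \emph{ratios} $\theta/\lambda$ with $\theta$ a mass. For masses, ratios and the drift define respectively
\[
f_\theta:=\one_{A_\theta},\qquad
f_{\theta/\lambda}:=\frac1\lambda\Big(f_\theta-\frac\theta\lambda f_\lambda\Big),\qquad f_\gamma:=0 .
\]
All these functions vanish at the origin.

\subsubsection{Marginal convergence}

\begin{thm}\label{thm:marginal}
Under (A), $\sqrt n\,(\widehat N_n-N)\to^{\mathcal L}\mathbb B^N$ and $\sqrt n\,(\widehat F_n-F)\to^{\mathcal L}\G^F$ in $\ell^\infty(\R)$. The limits are tight and centred Gaussian, with covariances $\Sigma(f_{N(s)},f_{N(t)})$ and $\Sigma(f_{F(s)},f_{F(t)})$. For $\theta=\lambda,q_j,p_j$, the law of $\sqrt n\,(\hat\theta_n-\theta)$ converges to the centred normal law with variance $\Sigma(f_\theta,f_\theta)$. Finally, $\sqrt n\,h_n^{-1}(\hat\gamma_n-\gamma)\to0$ in probability.
\end{thm}

These covariances are the ones in \cite{C18}, so the discussion of efficiency given there is unaffected.

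\subsubsection{Joint convergence}

Under (A), let $\Theta$ consist of the indices $\lambda$, $\gamma$, $q_j$, $p_j$ ($j\ne0$) and $N(t)$, $F(t)$ ($t\in\R$). Under (B), let it contain $q$ and $p$ as well. Put
\[
S_n(\theta):=\sqrt n\,(\hat\theta_n-\theta)\quad(\theta\ne\gamma),\qquad
S_n(\gamma):=\sqrt n\,h_n^{-1}(\hat\gamma_n-\gamma).
\]

\begin{thm}\label{thm:joint}
Under either (A) or (B),
\begin{equation}\label{eq:linear}
\sup_{\theta\in\Theta}\big|S_n(\theta)-\G_n(Tf_\theta)\big|\to0\quad\text{in probability,}
\end{equation}
and $S_n\to^{\mathcal L}\mathbb L$ in $\ell^\infty(\Theta)$. The limit is tight and centred Gaussian, and every finite linear combination $\sum a_\theta\mathbb L(\theta)$ has variance
\[
\Sigma(f,f)=\frac1{\Delta^2}\int\big(f*\FT^{-1}[\varphi^{-1}(-\cdot)](x)\big)^2P(dx),\qquad f:=\sum a_\theta f_\theta .
\]
\end{thm}

The natural map from $\ell^\infty(\Theta)$ to the product space $\R^{\mathbb N}\times\ell^\infty(\R)^2$ is continuous. Hence Theorem \ref{thm:joint} gives both parts of \cite[Theorem 2.5]{C18}, with the additional information that the estimators of the atoms converge uniformly in $j$. Theorem \ref{thm:marginal} follows by taking coordinates.

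\section{Proofs}\label{sec:proofs}

We use two textbook results. The first is Hoeffding's inequality \cite{H63}: the mean of $n$ i.i.d.\ variables with values in $[-1,1]$ deviates from its expectation by more than $\delta$ with probability at most $2e^{-n\delta^2/2}$. For the second, let $\|g\|_{BV}$ be the supremum of $|g|$ plus the pointwise total variation of $g$, and let $\mathcal V_M:=\{g:\|g\|_{BV}\le M\}$.

\begin{itemize}
\item[(D)] For every law $P$ and $M<\infty$, the class $\mathcal V_M$, enlarged by any finite set of bounded Borel functions, is $P$-Donsker \cite[Theorem 19.5 and Example 19.11]{V98}. That is, $\G_n$ converges in law, in the space of bounded functions on this class, to a tight centred Gaussian process with covariance $P(fg)-Pf\,Pg$. Consequently $\G_n$ is asymptotically equicontinuous \cite[Section 2.1.2]{VW96}: if $\mathcal D_n\subseteq\mathcal V_M$ and $\sup_{g\in\mathcal D_n}Pg^2\to0$, then $\sup_{g\in\mathcal D_n}|\G_ng|\to0$ in probability.
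\end{itemize}

Write $h=h_n$ and $b_n:=h^{\eta-1}\eps_n^{-\eta}$. Set $(k_n,\tau_n):=(1,H_n)$ under (A) and $(k_n,\tau_n):=(\widetilde H_n,\widetilde H_n)$ under (B). We take $n$ so large that $h<\eps_n<1/2$ and $1\le\tau_n\le H_n$. The conditions on the exponents give $k_n\eps_n\to0$, $\tau_n\to\infty$ and
\begin{equation}\label{eq:rates}
k_n\log(H_n/h)=o(n^{1/2}),\qquad
k_nb_n+k_n(\log(1/\eps_n))^{-\alpha}+\nu\{|x|>\tau_n\}=o(n^{-1/2}).
\end{equation}
Indeed, $\log(H_n/h)\lesssim n^{\vartheta_h}$ and $\log(1/\eps_n)\sim n^{\vartheta_\eps}$, while $b_n$ decays faster than any power of $n$. As $\tau\to\infty$, the tail $\nu\{|x|>\tau\}$ is $o(\log^{-\beta}\tau)$ under (A) and $o(\tau^{-\beta})$ under (B).

\subsection{Linearisation}

\begin{lem}\label{lem:ecf}
$\sup_{|u|\le1/h}|\varphi_n(u)-\varphi(u)|\to0$ in probability.
\end{lem}

\begin{proof}
If $|u-v|\le1/n$, then $|e^{iux}-e^{ivx}|\le w_n(x):=\min\{2,|x|/n\}$. The supremum therefore exceeds the maximum over the grid $n^{-1}\Z\cap[-1/h,1/h]$ by at most $P_nw_n+Pw_n$. This quantity has mean $2Pw_n$, which tends to zero by dominated convergence. By Hoeffding's inequality for the real and imaginary parts, the maximum over the grid exceeds $\delta$ with probability at most $4(2n/h+1)e^{-n\delta^2/4}$. This tends to zero because $\log(1/h)=o(n)$.
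\end{proof}

\begin{lem}\label{lem:lin}
On events of probability tending to one, $\widehat m_n$ is defined and every real $f\in L^1(\R)$ satisfies
\[
\int f\,\widehat m_n=-\gamma\int fK_h'+(\nu-\lambda\delta_0)(f*K_h)+(P_n-P)\big(T(f*K_h)\big)+R_n(f),
\]
where $|R_n(f)|\lesssim\int_{|u|\le1/h}|\FT f|\,|\varphi_n-\varphi|^2\,du$.
\end{lem}

\begin{proof}
Let $z_n:=(\varphi_n-\varphi)/\varphi=\FT[(P_n-P)*Q]$. By \eqref{eq:LK} and Lemma \ref{lem:ecf}, with probability tending to one $|z_n|\le1/2$ on $[-1/h,1/h]$. On this event and this interval, using the principal logarithm of $1+z_n$,
\[
\Log\varphi_n(u)=\Delta\big(i\gamma u+\FT\nu(u)-\lambda\big)+z_n(u)+r_n(u),\qquad r_n:=\log(1+z_n)-z_n,
\]
and $|r_n|\le|z_n|^2\lesssim|\varphi_n-\varphi|^2$. Multiplying by $\Delta^{-1}\FT K_h$ and inverting gives
\[
\widehat m_n=-\gamma K_h'+K_h*(\nu-\lambda\delta_0)+\Delta^{-1}K_h*(P_n-P)*Q+\Delta^{-1}\FT^{-1}[r_n\FT K_h].
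\]
Integrate against $f$. Since $K$ is even, $\int f\,(K_h*\mu)=\mu(f*K_h)$ for every finite signed measure $\mu$. With \eqref{eq:adjoint}, this gives the first three terms. The last term is $(2\pi\Delta)^{-1}\int\FT f(-u)\,r_n(u)\,\FT K_h(u)\,du$, and $|\FT K_h|\le\|K\|_1\one_{[-1/h,1/h]}$.
\end{proof}

\subsection{Rounding and smoothing}

Define the rounding map
\[
\pi_n(x):=\begin{cases}J_j&\text{if }|x-J_j|<\eps_n\text{ for some }j\in\Z,\\ x&\text{otherwise.}\end{cases}
\]
It is nondecreasing and moves each point by less than $\eps_n$. For a mass $\theta$, let $A_{\theta,n}$ be $A_\theta\cap[-H_n,H_n]$ if $\theta=\lambda$ or $N(t)$, be $A_\theta\cap[-\widetilde H_n,\widetilde H_n]$ if $\theta=q$, and be $A_\theta$ if $\theta=q_j$. Put
\[
f_{\theta,n}:=\one_{A_{\theta,n}}\circ\pi_n\quad\text{for a mass }\theta,\qquad
f_{\gamma,n}(x):=\frac{x}{ch}\,\one_{\{|x|<h\}} .
\]
We have $\{\pi_n=J_j\}=(J_j-\eps_n,J_j+\eps_n)$ and $\{|\pi_n|\le H_n\}=[-H_n,H_n]$, and $\{\pi_n\le t\}$ is $(-\infty,t_n]$ up to its endpoint. The definitions of the estimators therefore read
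\begin{equation}\label{eq:est}
\hat\theta_n=\int f_{\theta,n}\,\widehat m_n\quad\text{for a mass }\theta,\qquad
h^{-1}\hat\gamma_n=\int f_{\gamma,n}\,\widehat m_n .
\end{equation}
The set $A_{\theta,n}$ omits $0$ and is a disjoint union of $O(k_n)$ intervals, possibly single points, of length at most $H_n$. There are at most two of them unless $\theta=q$. Since $\pi_n$ is monotone, it follows that
\begin{equation}\label{eq:shape}
\begin{gathered}
\text{for a mass $\theta$, $f_{\theta,n}$ is a sum of the same number of indicators of intervals,}\\
\text{each of length at most $2H_n$ and contained in $\{|x|\ge\eps_n\}$.}
\end{gathered}
\end{equation}

Let $\Theta_0$ consist of $\gamma$ and the masses in $\Theta$. For $\theta\in\Theta_0$ define the smoothing error
\[
d_{\theta,n}:=f_{\theta,n}*K_h-f_\theta .
\]

\begin{lem}\label{lem:smooth}
For $\theta\in\Theta_0$ there are Borel sets $U_{\theta,n}\subseteq\R\setminus\Lambda$, each covered by $O(k_n)$ intervals of length $\eps_n$, such that
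\[
|d_{\theta,n}(x)|\lesssim b_n+\one_{U_{\theta,n}}(x)+\one_{\{|x|>\tau_n\}}\qquad\text{for every }x\in\R .
\]
The constants do not depend on $\theta$.
\end{lem}

\begin{proof}
The functions $d_{\theta,n}$ are uniformly bounded, so only points $x\notin U_{\theta,n}$ with $|x|\le\tau_n$ need attention. Let $\theta$ be a mass, write $A=A_{\theta,n}$, and take
\[
U_{\theta,n}:=\{x\notin\Lambda:\dist(x,\partial A)<2\eps_n\}.
\]
Fix such a point $x$ and let $|y|<\eps_n$. If $x\in\Lambda$, then $\pi_n(x-y)=x$. If $x\notin\Lambda$, then $\pi_n(x-y)$ lies in $(x-2\eps_n,x+2\eps_n)$, on which $\one_A$ is constant. In both cases $f_{\theta,n}(x-y)=\one_A(x)=f_\theta(x)$. As $\int K_h=1$,
\[
|d_{\theta,n}(x)|\le\int|f_{\theta,n}(x-y)-f_\theta(x)|\,|K_h(y)|\,dy
\lesssim\int_{|y|\ge\eps_n}|K_h(y)|\,dy\lesssim(h/\eps_n)^{\eta-1}\le b_n .
\]
For the drift take $U_{\gamma,n}:=\{0<|x|<2\eps_n\}$. If $|x|\ge2\eps_n$ and $|y|<\eps_n$, then $f_{\gamma,n}(x-y)=0=f_\gamma(x)$, so the same display applies. Finally, $d_{\gamma,n}(0)=0$ because $f_{\gamma,n}$ is odd and $K$ is even.
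\end{proof}

\subsection{Proof of Theorem \ref{thm:joint}}

Apply Lemma \ref{lem:lin} to \eqref{eq:est}. For a mass we have $(\nu-\lambda\delta_0)f_\theta=\theta$. For the drift, integration by parts gives
\[
-\gamma\int f_{\gamma,n}K_h'=\frac{\gamma}{ch}\Big(\int_{-1}^1K-2K(1)\Big)=\frac\gamma h .
\]
Hence, with probability tending to one, for all $\theta\in\Theta_0$,
\begin{equation}\label{eq:four}
S_n(\theta)-\G_n(Tf_\theta)=\sqrt n\,D_{\theta,n}+\sqrt n\,(\nu-\lambda\delta_0)d_{\theta,n}+\G_n(Td_{\theta,n})+\sqrt n\,R_n(f_{\theta,n}),
\end{equation}
where $D_{\theta,n}:=-\gamma\int f_{\theta,n}K_h'$ for a mass and $D_{\gamma,n}:=0$. We show that each of the four terms tends to zero in probability, uniformly over $\Theta_0$.

\medskip\noindent\emph{The drift term.}
By \eqref{eq:shape}, the integral in $D_{\theta,n}$ is a signed sum of $O(k_n)$ values of $K_h$ at points with $|x|\ge\eps_n$. At such points $|K_h(x)|\lesssim b_n$. So $|D_{\theta,n}|\lesssim k_nb_n=o(n^{-1/2})$ by \eqref{eq:rates}.

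\medskip\noindent\emph{The bias.}
The set $U_{\theta,n}$ contains no atom of $\nu+\lambda\delta_0$. Lemma \ref{lem:smooth}, Assumption 1 and \eqref{eq:rates} therefore give
\[
|(\nu-\lambda\delta_0)d_{\theta,n}|\lesssim b_n+k_n(\log(1/\eps_n))^{-\alpha}+\nu\{|x|>\tau_n\}=o(n^{-1/2}).
\]

\noindent\emph{The stochastic term.}
The shifts in \eqref{eq:PQ} cancel, so $P*|Q|\le\rho:=\sum_{r\ge0}(2\Delta)^r\nu^{*r}/r!$. The measure $\rho$ is finite. It is absolutely continuous off $\Lambda$, because $\Lambda$ is a group and any convolution with a factor $\nu_{ac}$ is absolutely continuous. The sets $U_{\theta,n}$ avoid $\Lambda$ and have Lebesgue measure $O(k_n\eps_n)\to0$, so $\sup_\theta\rho(U_{\theta,n})\to0$. As the functions $Td_{\theta,n}$ are uniformly bounded, Lemma \ref{lem:smooth} yields
\[
P(Td_{\theta,n})^2\lesssim P|Td_{\theta,n}|\lesssim\rho|d_{\theta,n}|
\lesssim b_n+\rho(U_{\theta,n})+\rho\{|x|>\tau_n\}\to0
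\]
uniformly in $\theta$. For $\theta=q$, Chebyshev's inequality now gives $\G_n(Td_{q,n})\to0$ in probability. For the other $\theta$, the functions $f_\theta$ and $f_{\theta,n}$ are uniformly bounded in $\|\cdot\|_{BV}$. Both $g*K_h$ and $Tg$ are mixtures of translates of $g$, so
\begin{equation}\label{eq:BV}
\|g*K_h\|_{BV}\le\|K\|_1\|g\|_{BV},\qquad \|Tg\|_{BV}\le\Delta^{-1}|Q|(\R)\,\|g\|_{BV}.
\end{equation}
Thus the functions $Td_{\theta,n}$, $\theta\ne q$, all lie in one ball $\mathcal V_M$. By (D), $\sup_{\theta\ne q}|\G_n(Td_{\theta,n})|\to0$ in probability.

\medskip\noindent\emph{The remainder.}
The Fourier transform of the indicator of an interval $I$ is bounded by $\min\{|I|,2/|u|\}$, and $|\FT f_{\gamma,n}|\le\|f_{\gamma,n}\|_1=h/|c|$. By \eqref{eq:shape}, it follows that $|\FT f_{\theta,n}(u)|\lesssim k_n\min\{H_n,1/|u|\}$ for $|u|\le1/h$ and all $\theta\in\Theta_0$. Hence
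\[
\sup_{\theta\in\Theta_0}|R_n(f_{\theta,n})|\lesssim
\xi_n:=k_n\int_{|u|\le1/h}\min\{H_n,1/|u|\}\,|\varphi_n(u)-\varphi(u)|^2\,du .
\]
Since $\E|\varphi_n(u)-\varphi(u)|^2\le1/n$, we get $\E\xi_n\le2k_n(1+\log(H_n/h))/n$. This is $o(n^{-1/2})$ by \eqref{eq:rates}, and Markov's inequality applies.

\medskip\noindent\emph{Conclusion.}
We have proved \eqref{eq:linear} with $\Theta_0$ in place of $\Theta$. By \eqref{eq:BV}, the functions $Tf_\theta$, $\theta\in\Theta$, lie in one ball $\mathcal V_M$, except possibly for the two bounded functions $Tf_q$ and $Tf_p$. So (D) shows that $(\G_n(Tf_\theta))_{\theta\in\Theta}$ converges in law in $\ell^\infty(\Theta)$ to a tight centred Gaussian variable $\mathbb L$. By \eqref{eq:adjoint}, $P(Tf_\theta)=\Delta^{-1}f_\theta(0)=0$, so the covariance of $\mathbb L$ is $\Sigma(f_\theta,f_{\theta'})$. This gives the stated variances.

In particular $\sup_{\Theta_0}|S_n|$ is bounded in probability, and $\hat\lambda_n\to\lambda>0$ in probability. For a ratio,
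\[
S_n(\theta/\lambda)=\frac1{\hat\lambda_n}\Big(S_n(\theta)-\frac\theta\lambda S_n(\lambda)\Big),\qquad 0\le\frac\theta\lambda\le1 .
\]
Replacing $\hat\lambda_n$ by $\lambda$, and $S_n(\cdot)$ by $\G_n(Tf_{\cdot})$, changes the right-hand side by a quantity that tends to zero in probability, uniformly in $\theta$. The result of these replacements is $\G_n(Tf_{\theta/\lambda})$. This proves \eqref{eq:linear} on all of $\Theta$, and $S_n\to^{\mathcal L}\mathbb L$ follows by Slutsky's lemma. \qed

\end{document}
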